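\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[The extremal integrated periodogram with bounded weights]
{The integrated periodogram of extremal events: bounded weights and the
optimal mixing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional central limit theorem for the integrated periodogram
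of the extremal events in a regularly varying stationary sequence. The
weight may be any bounded measurable function, and the only assumption on
the dependence is the mixing and anti-clustering condition (M) of Davis and
Mikosch. This removes the H\"older condition and both additional growth
conditions from a theorem of Mikosch and Zhao. In particular, under
anti-clustering every intermediate threshold is admissible as soon as the
strong mixing coefficients are $o(h^{-2})$. The result is optimal in two
respects: it fails for each unbounded non-negative weight, and it fails
under the rate $O(h^{-2})$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Regular variation and the extremogram}\label{sec:rv}
Throughout, $(X_t)_{t\in\Z}$ is a strictly stationary $\R^d$-valued sequence
which is regularly varying with index $\alpha>0$. Thus, with
$nP(|X_0|>a_n)\to1$, the measures $nP(a_n^{-1}(X_1,\dots,X_h)\in\cdot)$
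converge vaguely on $\overline\R^{dh}\setminus\{0\}$ to a non-null Radon
measure $\mu_h$, for each $h\ge1$. We fix a Borel set $A$ which is bounded
away from zero and satisfies $\mu_1(\partial A)=0<\mu_1(A)$. Then the limits
\[
\gamma_A(t_1,\dots,t_l)=\lim_{n\to\infty}
nP\big(a_n^{-1}X_t\in A\text{ for }t=0,t_1,\dots,t_l\big)
\]
exist. The function $\gamma_A(h)$, $h\in\Z$, is the \emph{extremogram} of
Davis and Mikosch \cite{DM}. If it is summable, it has the spectral density
\[
h_A(\la)=\sum_{h\in\Z}\gamma_A(h)e^{-\ii h\la},\qquad \la\in\Pi=[0,\pi].
\]

\subsection{The sample extremogram and the periodogram}
An integer sequence $m=m_n$ is called \emph{intermediate} if $m\to\infty$
and $m/n\to0$. Given such a sequence, put
\[
I_t=\1\{a_m^{-1}X_t\in A\},\quad p_h=EI_0I_h,\quad \wt I_t=I_t-p_0,\quad
N=(n/m)^{1/2}.
\]
The empirical counterparts of $\gamma_A$ and $h_A$ are
\[
\wt\gamma_A(h)=\frac mn\sum_{t=1}^{n-h}\wt I_t\wt I_{t+h}
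\quad\text{and}\quad
I_{n,A}(\la)=\frac mn\Big|\sum_{t=1}^n\wt I_te^{-\ii t\la}\Big|^2 ;
\]
see \cite{DM} and Mikosch and Zhao \cite{MZ14}.

\subsection{The integrated periodogram}
For an integrable weight $g$ and $x\in\Pi$ let
\[
J_{n,A}(x)=\int_0^xI_{n,A}(\la)g(\la)\,d\la,\qquad
\wh J_{n,A}(x)=\frac{2\pi}n\sum_{j=1}^{x_n}
I_{n,A}(\omega_n(j))\,g(\omega_n(j)),
\]
where $\omega_n(j)=2\pi j/n$ and $x_n=\lfloor nx/2\pi\rfloor$. Both processes
estimate $J_A(x)=\int_0^xh_A(\la)g(\la)\,d\la$. Dividing them by
$\wt\gamma_A(0)$ gives the standardized versions $J^\circ_{n,A}$ and
$\wh J^\circ_{n,A}$.

For the ordinary periodogram, such processes are the basis of spectral
goodness-of-fit tests; see Grenander and Rosenblatt \cite{GR} and Dahlhaus
\cite{Da}. The extremal version is due to Mikosch and Zhao \cite{MZ}. Their
main theorem gives a Gaussian limit for $N(J_{n,A}-EJ_{n,A})$ in the uniform
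topology. It assumes condition (M), recalled in Section~\ref{sec:mix}, and
in addition that
\begin{itemize}
\item[(a)] $g\ge0$ is H\"older continuous with exponent $\beta>3/4$;
\item[(b)] $(n/m)\,\xi_{r_n}\to0$, where $(\xi_h)$ is the mixing rate and
$r_n=o(m)$ is as in (M);
\item[(c)] $m=o(n^{1/3})$, or alternatively $mr_n^3/n\to0$ and
$n^{-1}m^4\sum_{h=r_n}^m\xi_h\to0$.
\end{itemize}
Restriction (a) comes from a tightness argument modeled on Kl\"uppelberg and
Mikosch \cite{KM}, while (b) and (c) are inherited from the central limit
theorem in \cite{DM}. Later work has turned to random fields on an
$n\times n$ grid. Damek et al.\ \cite{DMZZ} prove a central limit theorem
for one smooth weight, and Niu et al.\ \cite{NCWZ} a functional one for a
class of Lipschitz weights. Both papers assume a stretched exponential
mixing rate and $m/n^{2/3}\to\infty$. Under absolute regularity, finitely
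many lags can also be treated by the theory of cluster functionals; see
Drees and Rootz\'en \cite{DR} and Kulik and Soulier \cite{KS}.

We stay in the time series setting of \cite{MZ}. Our main result,
Theorem~\ref{thm:main}, shows that (b) and (c) can be deleted and that (a)
can be replaced by boundedness of $g$. It covers all intermediate sequences
if $\xi_h=o(h^{-2})$. By Theorem~\ref{thm:sharp}, neither the class of
weights nor this rate can be improved.

Condition (M) gives no useful bound for the fourth moments of $J_{n,A}$. We
therefore use only second moments, through a variance inequality for
families of quadratic forms. The contribution of neighboring blocks of
observations is made up of positive random measures, for which it is enough
to chain the lower deviations. Distant blocks are handled by a martingale
approximation and localization in frequency. We borrow the Hilbert space
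covariance inequality of Dehling and Philipp \cite{DP} and the lemma of
Christ and Kiselev \cite{CK}. Truncation at a height depending on the level
of the chain is in the spirit of Ossiander \cite{Os} and Doukhan et al.\
\cite{DMR}; see Dedecker et al.\ \cite{DKMW} for a recent version under
geometric strong mixing.

Section~\ref{sec:pre} contains the moment bounds and the central limit
theorem for finitely many lags. The two theorems are stated in
Sections~\ref{sec:fclt} and~\ref{sec:sharp}. The longer proofs are collected
in Sections~\ref{sec:pvar}--\ref{sec:psharp}.

\section{Preliminaries}\label{sec:pre}
\subsection{Mixing conditions}\label{sec:mix}
Let $\xi_h$ be the strong mixing coefficient between $\sigma(X_t,t\le0)$ and
$\sigma(X_t,t\ge h)$. The following condition is taken from \cite{DM,MZ}.

\subsubsection*{Condition {\rm(M)}}
The sequence $m=m_n$ is intermediate, and there are integers
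$r=r_n\to\infty$ with $r/m\to0$ such that
\begin{gather}
\delta_n:=m\sum_{h\ge r}\xi_h\to0,\label{M1}\\
\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{h=k}^{r}
P\big(|X_h|>\epsilon a_m\bigm||X_0|>\epsilon a_m\big)=0,\qquad\epsilon>0.
\label{M2}
\end{gather}

\subsection{Some moment calculations}
Assume (M). We always take $n$ sufficiently large. The letter $c$ stands for
constants which do not depend on $n$, and $\|\cdot\|$ for Hilbert space
norms. Put
\[
\eta_n(k)=\delta_n+m\sum_{k<h\le r}p_h,\qquad
\chi_n(\theta)=\frac rm+\inf_{k\ge1}\big(\theta k^2+\eta_n(k)\big).
\]
We have $p_h\le p_0\le c/m$. Since $A$ is bounded away from zero, (M) gives
$\eta_n(k)\le c$ and $\lim_k\limsup_n\eta_n(k)=0$. Hence $\chi_n$ is
non-decreasing, $\chi_n(\theta)\le c+\theta$, and
\begin{equation}\label{chi}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}\chi_n(\theta)=0 .
\end{equation}
From $|p_h-p_0^2|\le\xi_h$ we obtain
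\begin{equation}\label{psum}
m\sum_{k<h\le\ell}p_h\le\eta_n(k)+\frac{c\ell}m,\qquad
m\sum_{h>k}|p_h-p_0^2|\le\eta_n(k)+\frac{cr}m .
\end{equation}
The second bound shows that $\gamma_A$ is summable, that $EI_{n,A}\to h_A$
uniformly, and that for complex $y_t$,
\begin{equation}\label{lin}
E\Big|\sum_ty_t\wt I_t\Big|^2\le\frac cm\sum_t|y_t|^2 .
\end{equation}
As $(\xi_h)$ is non-increasing, $H\xi_H\le2\sum_{H/2<h\le H}\xi_h$. Therefore
\begin{equation}\label{dyad}
\sum_{j\ge0}2^jH\,\xi_{2^jH}\le2\delta_n/m\qquad\text{for integers }H\ge2r.
\end{equation}
Next let $\nu=I_1+\dots+I_\ell$ with $\ell\le m$. Then
$\nu^2\le(2k+1)\nu+\sum_{|s-t|>k}I_sI_t$, and on $\{\nu>4k+2\}$ the first
term on the right is at most $\nu^2/2$. So \eqref{psum} yields
\begin{equation}\label{count}
E\nu^2\le\frac{c\ell}m,\qquad
E\nu^2\1\{\nu>4k+2\}\le\frac{c\ell}m\Big(\eta_n(k)+\frac\ell m\Big).
\end{equation}

\begin{lemma}[Dehling and Philipp \cite{DP}]\label{lem:DP}
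Let $U,V$ be random elements of a separable Hilbert space with $\|U\|\le u$
and $\|V\|\le v$ a.s. Suppose $U$ is measurable with respect to
$\mathcal F\subset\sigma(X_t,t\le s)$ and $V$ with respect to
$\sigma(X_t,t\ge s+h)$. Then, with an absolute constant $c$,
\[
|E\langle U,V\rangle-\langle EU,EV\rangle|\le c\,uv\,\xi_h,\qquad
E\|E(V\mid\mathcal F)-EV\|\le c\,v\,\xi_h .
\]
\end{lemma}
We need this only for variables with finitely many values. For these, the
first bound is Grothendieck's inequality for the matrix
$P(U=x,V=y)-P(U=x)P(V=y)$, whose $\ell^\infty\to\ell^1$ norm is at most
$4\xi_h$. The second follows by taking for $U$ the unit vector in the
direction of $E(V\mid\mathcal F)-EV$.

The next inequality is our basic tool; it is proved in
Section~\ref{sec:pvar}. We write $e_t$ for the unit coordinate vectors.

\begin{lemma}\label{lem:var}
Assume {\rm(M)}. Let $\ell\ge m$ and $Y=(\wt I_1,\dots,\wt I_\ell)$. Let
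$(T_q)$ be a finite family of linear maps from $\R^\ell$ into real Hilbert
spaces such that
\begin{equation}\label{Tcond}
\sum_q\|T_qy\|^4\le\|y\|^4\quad(y\in\R^\ell),\qquad
\sum_q\|T_qe_t\|^2\le1\quad(t\le\ell).
\end{equation}
Put $\theta=\max_t\sum_q\|T_qe_t\|^4\le1$. Then
\[
\sum_q\var\big(\|T_qY\|^2\big)\le c\,\chi_n(\theta)\,\ell/m,
\]
where $c$ depends neither on $\ell$ nor on the family.
\end{lemma}
Both parts of \eqref{Tcond} hold if $\sum_q\|T_qy\|^2\le\|y\|^2$ for all
$y$. By scaling, constant factors in \eqref{Tcond} only affect $c$.

\subsection{Central limit theory for the sample extremogram}
Davis and Mikosch \cite{DM} obtained the following result under the extra
conditions (b) and (c).

\begin{lemma}\label{lem:clt}
Under {\rm(M)}, for every $k\ge0$,
\[
N\big(\wt\gamma_A(h)-E\wt\gamma_A(h)\big)_{0\le h\le k}\std
(Z_h)_{0\le h\le k},
\]
where $(Z_h)_{h\ge0}$ is a centered Gaussian sequence with covariances
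$\sigma_{ij}=\sum_{l\in\Z}\gamma_A(i,l,l+j)$.
\end{lemma}

\begin{proof}
Fix real $s_0,\dots,s_k$ and put $W_t=\sum_hs_h\wt I_t\wt I_{t+h}$ and
$\sigma^2=\sum_{i,j}s_is_j\sigma_{ij}$. It is enough to show
$N^{-1}\sum_{t=1}^n(W_t-EW_t)\std\mathcal N(0,\sigma^2)$. For fixed $t$,
regular variation gives
$m\cov(W_0,W_t)\to\sum_{i,j}s_is_j\gamma_A(i,t,t+j)$. Moreover
$|W_t|\le c(I_t+\dots+I_{t+k}+p_0^2)$, so that
\[
|\cov(W_0,W_t)|\le c\min\Big(\xi_{t-k},\;p_0^2+\sum_{|u|\le k}p_{t+u}\Big),
\qquad t>k .
\]
By \eqref{M1} and \eqref{psum},
$\lim_K\limsup_nm\sum_{t>K}|\cov(W_0,W_t)|=0$. Thus a sum of any $o(n)$ of
the $W_t$ has variance $o(N^2)$, and a sum of $\ell\to\infty$ consecutive
ones has variance $(\sigma^2+o(1))\ell/m$.

Let $H=\max(m,N)$, and let $\vep_n\to0$ so slowly that
$\delta_n/\vep_n^3\to0$ and $\vep_n^2m/r\to\infty$. Divide $\{1,\dots,n\}$
into alternating big and small blocks of lengths
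$\ell=\lceil\vep_nH\rceil$ and $\ell'=\lceil\vep_n^2H\rceil$. The small
blocks and the incomplete last block contain $o(n)$ indices and can be
dropped. By \eqref{dyad}, replacing the big block sums by independent copies
changes the characteristic function by at most
\[
c\,\frac n\ell\,\xi_{\ell'-k}\le\frac{c\,N^2\delta_n}{\ell\ell'}
\le\frac{c\,\delta_n}{\vep_n^3}\to0 .
\]
It remains to check Lindeberg's condition. Along those $n$ with $m\le N$ it
is trivial, since a centered block sum is bounded by $c\ell=o(N)$. Along the
other $n$ we have $\ell=o(m)$, and a centered block sum is bounded by
$c(\nu+1)$, where $\nu$ is a sum of $\ell+k$ consecutive indicators. By
\eqref{count}, $(m/\ell)E\nu^2\1\{\nu>\epsilon N\}\to0$ for every
$\epsilon>0$, as required.
\end{proof}

\section{Functional central limit theorem for the integrated periodogram}
\label{sec:fclt}
Let $\mathbb C(\Pi)$ be the space of continuous functions on $\Pi$ with the
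supremum norm, and let $\psi_h(x)=\int_0^x\cos(h\la)g(\la)\,d\la$.

\begin{theorem}\label{thm:main}
Let $(X_t)$ and $A$ be as in Section~\ref{sec:rv} and assume {\rm(M)}. Let
$g:\Pi\to\R$ be bounded and measurable. Then, in $\mathbb C(\Pi)$,
\begin{align}
(n/m)^{1/2}\big(J_{n,A}-EJ_{n,A}\big)&\std G,\label{f1}\\
(n/m)^{1/2}\Big(J^\circ_{n,A}-\frac{EJ_{n,A}}{E\wt\gamma_A(0)}\Big)&\std
\frac1{\gamma_A(0)}\Big(G-\frac{J_A}{\gamma_A(0)}Z_0\Big).\label{f2}
\end{align}
Here $(Z_h)$ is as in Lemma~\ref{lem:clt}, and $G$ is a centered Gaussian
process with continuous paths, given for each $x$ by the mean square limit
\begin{equation}\label{G}
G(x)=\lim_{k\to\infty}\Big(\psi_0(x)Z_0
+2\sum_{h=1}^k\Big(1-\frac hk\Big)\psi_h(x)Z_h\Big).
\end{equation}
If $g$ is Riemann integrable, then \eqref{f1} and \eqref{f2} also hold for
$\wh J_{n,A}$ and $\wh J^\circ_{n,A}$, in the Skorokhod space on $\Pi$.
\end{theorem}

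Section~\ref{sec:pmain} contains the proof. If $\xi_h=o(h^{-2})$, then
$m\sum_{h\ge\epsilon m}\xi_h\to0$ for each $\epsilon>0$, so \eqref{M1} holds
when $r/m\to0$ slowly enough. This gives the following consequence.

\begin{corollary}\label{cor}
Assume that $\xi_h=o(h^{-2})$ and that \eqref{M2} holds whenever
$m\to\infty$ and $r=o(m)$. Then the conclusions of Theorem~\ref{thm:main}
hold for every intermediate sequence $(m_n)$.
\end{corollary}

\begin{remark}
If $g$ is H\"older continuous with any exponent, then $g\1_{[0,x]}$ is the
sum of a H\"older function and a step function. The partial sums of its
cosine series are then uniformly bounded, and Section~\ref{sec:fidi} shows
that the factors $1-h/k$ in \eqref{G} may be omitted. So $G$ is the process
found in \cite{MZ}.
\end{remark}

\begin{remark}
We have $E\wt\gamma_A(0)=mp_0(1-p_0)$. In \cite{MZ} the centering in
\eqref{f2} is written as $EJ_{n,A}/(mp_0)$, but the factor $1-p_0$ cannot be
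dropped in general. Indeed, for $g\equiv1$,
\[
N\big(J^\circ_{n,A}(\pi)-EJ_{n,A}(\pi)/(mp_0)\big)=\pi Np_0,
\]
which diverges if $m=o(n^{1/3})$.
\end{remark}

By continuous mapping, the Grenander--Rosenblatt and Cram\'er--von Mises
statistics satisfy
\[
N\sup_\Pi|J_{n,A}-EJ_{n,A}|\std\sup_\Pi|G|,\qquad
N^2\int_\Pi(J_{n,A}-EJ_{n,A})^2\std\int_\Pi G^2
\]
under (M) alone. The admissible weights now include indicators of frequency
bands. If $h_A>0$, they also include Bartlett's weight $1/h_A$, without any
smoothness assumption on $h_A$.

\section{Optimality of the conditions}\label{sec:sharp}
In the next theorem $d=1$ and $A=(1,\infty)$. We call $(X_t)$
\emph{admissible} if it is strictly stationary, regularly varying, and
satisfies \eqref{M2} whenever $m\to\infty$ and $r=o(m)$.

\begin{theorem}\label{thm:sharp}
{\rm1.} Let $g\ge0$ be integrable and not essentially bounded. There are an
admissible sequence with $\xi_h=O(e^{-h})$ and an intermediate sequence
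$(m_n)$ such that, for all real $b_n$,
\[
(n/m)^{1/2}\,|J_{n,A}(\pi)-b_n|\stackrel P\to\infty .
\]
{\rm2.} There is an admissible sequence with $\xi_h=O(h^{-2})$ and
$\gamma_A(h)=0$ for $h\ge1$ such that, for $g\equiv1$ and
$m=\lfloor n^{1/3}\rfloor$, the variables
$(n/m)^{1/2}(J_{n,A}(\pi)-EJ_{n,A}(\pi))$ have no Gaussian limit.
\end{theorem}

This is proved in Section~\ref{sec:psharp}. Together, the two theorems show
that an integrable $g\ge0$ obeys the functional central limit theorem for
all models satisfying (M) if and only if $g\in L^\infty(\Pi)$.

\section{Proof of Lemma~\ref{lem:var}}\label{sec:pvar}
Let $\Gamma$ be the covariance matrix of $Y$, let $\kappa(s,t,u,v)$ be the
joint cumulant of $\wt I_s,\wt I_t,\wt I_u,\wt I_v$, and put
$C_q=T_q^*T_q$. Then
\[
\sum_q\var(\|T_qY\|^2)=2\sum_q\tr(C_q\Gamma C_q\Gamma)
+\sum_{s,t,u,v}\sum_qC_q(s,t)C_q(u,v)\kappa(s,t,u,v).
\]
The operator norms of $C_q$ and $\Gamma$ are at most $1$ and $c/m$, by
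\eqref{Tcond} and \eqref{lin}. So the first term is at most
$cm^{-2}\sum_q\tr C_q\le c\ell/m^2$.

For intervals $B_1,\dots,B_4$, let $\mathcal K=\mathcal K(B_1,\dots,B_4)$ be
the part of the second term with $(s,t,u,v)\in B_1\times\dots\times B_4$.
Define a four-linear form and a seminorm by
\[
\Phi(y_1,\dots,y_4)=\sum_q\langle T_qy_1,T_qy_2\rangle
\langle T_qy_3,T_qy_4\rangle,\qquad
[y]=\Big(\sum_q\|T_qy\|^4\Big)^{1/4}.
\]
By H\"older's inequality, $|\Phi|\le\prod_i[y_i]\le\prod_i\|y_i\|$. The
quantity $\mathcal K$ equals $E\Phi(Y\1_{B_1},\dots,Y\1_{B_4})$ minus three
\emph{pairing terms}. These have the same form, except that in two of the
arguments $Y$ is replaced by an independent copy $Y'$.

\emph{Short intervals.} Let $|B|\le2r$ and $\nu=\sum_{t\in B}I_t$. The vector
$\sum_{t\in B}I_te_t$ has $[\,\cdot\,]^4\le\min(\nu^2,\theta\nu^4)$, and
$[p_0\1_B]^4\le cr^2/m^4$. We distinguish $\nu\le4k+2$ from $\nu>4k+2$, use
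\eqref{count} and minimize over $k$. This gives
$E[Y\1_B]^4\le c\chi_n(\theta)r/m$. By H\"older's inequality,
\begin{equation}\label{short}
|\mathcal K|\le c\,\chi_n(\theta)\,r/m\qquad\text{if all }|B_i|\le2r.
\end{equation}

\emph{Separated intervals.} Suppose that all $|B_i|\le H$ and that the
intervals fall into non-empty left and right groups at distance at least
$H$. We claim that
\begin{equation}\label{sep}
|\mathcal K|\le cH^2\xi_H .
\end{equation}
The form $\Phi$ can be written as $\langle U,V\rangle$, where $U$ depends on
the left arguments, $V$ on the right ones, and the norm of each is at most
the product of the norms of its arguments. If one group has a single member,
this follows from linearity in that argument. For the split
$\{1,2\},\{3,4\}$ use the vectors $(\langle T_qy_1,T_qy_2\rangle)_q$ and
$(\langle T_qy_3,T_qy_4\rangle)_q$. For $\{1,3\},\{2,4\}$ use
$(T_qy_1\otimes T_qy_3)_q$ and $(T_qy_2\otimes T_qy_4)_q$, and similarly for
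$\{1,4\},\{2,3\}$. In these cases the norm bounds follow from \eqref{Tcond}
and the Cauchy--Schwarz inequality.

Now make the left and right parts of $Y$ independent, keeping their laws.
Since $\|Y\1_{B_i}\|^2\le H$, Lemma~\ref{lem:DP} shows that $E\Phi$ changes
by at most $cH^2\xi_H$. In a pairing term, make this replacement first in
$Y$ and then in $Y'$. Conditionally on one copy, $\Phi$ is a bilinear form
of norm at most $H$ in the two arguments taken from the other copy. So each
step costs at most $cH^2\xi_H$ as well. After the replacement all cumulants
in $\mathcal K$ vanish, which proves \eqref{sep}.

\emph{Summation over scales.} Let $H_j=2^jH_0$ with $H_0=2r$. Cut
$\{1,\dots,\ell\}$ into consecutive \emph{$j$-blocks} of length $H_j$, the
last one possibly shorter. Call a tuple of indices \emph{$j$-connected} if
the $j$-blocks it meets are consecutive. This property persists when $j$
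increases, and it always holds if $H_j\ge\ell$.

The $0$-connected quadruples form a disjoint union of at most $c\ell/r$
products of $0$-blocks. The quadruples which are $(j+1)$-connected but not
$j$-connected form a disjoint union of at most $c\ell/H_j$ products of
$j$-blocks, since each of them lies within eight consecutive $j$-blocks. In
every such product an unoccupied $j$-block separates two groups. By
\eqref{short}, \eqref{sep} and \eqref{dyad}, the cumulant term is bounded by
\[
c\,\chi_n(\theta)\frac\ell m+c\,\ell\sum_{j\ge0}H_j\xi_{H_j}
\le c\,(\chi_n(\theta)+\delta_n)\frac\ell m .
\]
As $\delta_n+1/m\le\chi_n(\theta)$, the lemma follows.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}
\subsection{Notation}
We treat $J_{n,A}$ and $\wh J_{n,A}$ together. In the continuous case let
$\la^*=\la$, and in the discrete case let
$\la^*=\omega_n(\lceil n\la/2\pi\rceil)$. Functions on $\Pi$ are extended to
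even $2\pi$-periodic ones, and $f^*(\la)=f(\la^*)$. For finitely supported
sequences $y,z$ put
\[
F_y(\la)=\sum_ty_te^{-\ii t\la^*},\quad
Q_f(y,z)=\operatorname{Re}\int_\Pi fF_y\overline{F_z}\,d\la,\quad
Q_f(y)=Q_f(y,y).
\]
In both cases Parseval's identity gives
\begin{equation}\label{pars}
\int_\Pi|F_y|^2\,d\la\le2\pi\|y\|^2
\quad\text{if $y$ is supported on $n$ consecutive integers.}
\end{equation}
With $Y=(\wt I_1,\dots,\wt I_n)$ let
\[
S_n(f)=N^{-1}\big(Q_f(Y)-EQ_f(Y)\big),\qquad G_n(x)=S_n(g^*\1_{[0,x]}).
\]
In the continuous case $G_n=N(J_{n,A}-EJ_{n,A})$. In the discrete case
$N(\wh J_{n,A}-E\wh J_{n,A})(x)=G_n(\omega_n(x_n))$, and
$|\omega_n(x_n)-x|\le2\pi/n$. So it suffices to prove
\begin{equation}\label{goal}
\big(G_n,\;N(\wt\gamma_A(0)-E\wt\gamma_A(0))\big)\std(G,Z_0)
\qquad\text{in }\mathbb C(\Pi)\times\R .
\end{equation}
Indeed, the left-hand side of \eqref{f2} equals
\[
\frac1{\wt\gamma_A(0)}\Big(N(J_{n,A}-EJ_{n,A})
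-\frac{EJ_{n,A}}{E\wt\gamma_A(0)}N(\wt\gamma_A(0)-E\wt\gamma_A(0))\Big),
\]
and $EJ_{n,A}\to J_A$ uniformly. The same applies to $\wh J_{n,A}$.

\subsection{Finite-dimensional distributions}\label{sec:fidi}
Apply Lemma~\ref{lem:var} to each of the maps
$y\mapsto(f_\pm/2\pi)^{1/2}F_y$, viewing complex $L^2(\Pi)$ as a real Hilbert
space. This gives
\begin{equation}\label{varS}
\var S_n(f)\le c\,\chi_n(\|f\|_{L^1}),\qquad|f|\le1 .
\end{equation}
Let $\phi$ be a cosine polynomial and
$c_h=\int_\Pi\phi(\la)\cos(h\la)\,d\la$. In the continuous case,
\[
Q_\phi(Y)=N^2\Big(c_0\wt\gamma_A(0)+2\sum_{h\ge1}c_h\wt\gamma_A(h)\Big).
\]
In the discrete case this holds for $Q_{\phi^*}(Y)$ up to $O_P(1)$. To see
this, note that $Q_{\phi^*}(Y)$ differs from
$(\pi/m)\sum_{j=0}^{n-1}(\phi I_{n,A})(\omega_n(j))$ by two terms of
$L^1$-norm $O(1/m)$. The latter sum is given by the displayed formula with
circular lags, which adds a bounded number of bounded terms. Moreover
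$S_n(\phi^*-\phi)\to0$ in $L^2$ by \eqref{varS} and \eqref{chi}. In both
cases, then, Lemma~\ref{lem:clt} gives
\[
S_n(\phi)\std\mathcal G(\phi):=c_0Z_0+2\sum_{h\ge1}c_hZ_h,
\]
and $S_n(1/\pi)=N(\wt\gamma_A(0)-E\wt\gamma_A(0))+o_P(1)$.

By Fatou's lemma,
$\var\mathcal G(\phi)\le c\limsup_n\chi_n(\|\phi\|_{L^1})$ if $|\phi|\le1$.
Let $f$ be bounded, and let $\phi_k\to f$ in $L^1$ be uniformly bounded
cosine polynomials, for instance the Fej\'er means of $f$. By \eqref{chi},
$\mathcal G(\phi_k)$ has a mean square limit $\mathcal G(f)$, which does not
depend on $(\phi_k)$ and is linear in $f$. If $f_n\to f$ in $L^1$ and the
$f_n$ are uniformly bounded, then \eqref{varS} gives
$\lim_k\limsup_n\var S_n(f_n-\phi_k)=0$. Hence
$S_n(f_n)\std\mathcal G(f)$; see \cite[Theorem~3.2]{Bi}.

We apply this to linear combinations of $1/\pi$ and the functions
$g^*\1_{[0,x]}$, noting that $g^*\to g$ a.e.\ if $g$ is Riemann integrable.
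This proves convergence of the finite-dimensional distributions in
\eqref{goal}, with $G(x)=\mathcal G(g\1_{[0,x]})$ as in \eqref{G}.

It remains to show that $(G_n)$ is tight, which also gives a continuous
version of $G$. By linearity we assume $0\le g\le1$ from now on.

\subsection{Two auxiliary inequalities}
The first is a standard consequence of the exponential supermartingale;
cf.\ Freedman \cite{Fr}.

\begin{lemma}\label{lem:mart}
For each $\Delta$ in a finite set $\mathcal P$, let $(\zeta_i(\Delta))_i$ be
a finite sequence adapted to $(\mathcal F_i)$ with $|\zeta_i(\Delta)|\le b$.
Then
\begin{multline*}
E\max_\Delta\Big|\sum_i\big(\zeta_i(\Delta)
-E(\zeta_i(\Delta)\mid\mathcal F_{i-1})\big)\Big|\\
\le2b\log(2\#\mathcal P)
+\frac1{2b}E\max_\Delta\sum_i\var(\zeta_i(\Delta)\mid\mathcal F_{i-1}).
\end{multline*}
\end{lemma}
\begin{proof}
Let $M_\Delta$ be the martingale sum, $V_\Delta$ the sum of the conditional
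variances, and $s=1/(2b)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have
$E\exp(\pm sM_\Delta-s^2V_\Delta)\le1$. By Jensen's inequality,
$E\max_\Delta(s|M_\Delta|-s^2V_\Delta)\le\log(2\#\mathcal P)$.
\end{proof}

The second is a discrete form of the lemma of Christ and Kiselev \cite{CK}.
We include their argument.

\begin{lemma}\label{lem:CK}
Let linear maps $T_q$ on $\R^n$ satisfy $\sum_q\|T_qy\|^2\le\|y\|^2$ for all
$y$, and let $s_q$ be integers. Then
$\sum_q\|T_q(y\1_{[1,s_q]})\|^4\le c\|y\|^4$ with an absolute constant $c$.
\end{lemma}
\begin{proof}
Let $\|y\|=1$ and cut $[0,1]$ into consecutive intervals $K_t$ of lengths
$y_t^2$. For $K\subset[0,1]$ put $y^K_t=y_t|K\cap K_t|/|K_t|$, with $0/0=0$.
Then $y^K$ is additive in $K$, $\|y^K\|^2\le|K|$, and
$y\1_{[1,s_q]}=y^{[0,x]}$ for some $x$ depending on $q$. Up to a null set,
$[0,x]$ is a disjoint union of dyadic intervals, at most one of each length.
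By Minkowski's inequality, the fourth root of the sum in question is at most
\[
\sum_{l\ge0}\Big(\sum_{K\text{ dyadic},\,|K|=2^{-l}}\ \sum_q
\|T_qy^K\|^4\Big)^{1/4}\le\sum_{l\ge0}(2^l2^{-2l})^{1/4}<\infty.\qedhere
\]
\end{proof}

\subsection{Neighboring blocks}
Let $L=\lceil mN\rceil$ and, for $i\in\Z$,
\[
B_i=((i-1)L,iL]\cap\{1,\dots,n\},\qquad Y_i=Y\1_{B_i},\qquad
Y_i^-=\sum_{l\le i-2}Y_l .
\]
At most $N+1$ blocks are non-empty. By \eqref{dyad},
\begin{equation}\label{Nxi}
N\xi_L\le2\delta_n/m^2 .
\end{equation}
The letter $\Delta$ will denote subintervals of $\Pi$, and
$Q_\Delta=Q_{g^*\1_\Delta}$. Expanding the squares gives
\begin{equation}\label{dec}
Q_\Delta(Y)=\sum_iQ_\Delta(Y_i+Y_{i+1})-\sum_iQ_\Delta(Y_i)
+2\sum_iQ_\Delta(Y_i,Y_i^-).
\end{equation}
We split the first two sums according to the residue of $i$ modulo $3$. The
next lemma applies to each of the six resulting sums.

\begin{lemma}\label{lem:near}
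Let $K_1<K_2<\cdots$ be at most $2N$ subintervals of $\{1,\dots,n\}$, of
length at most $2L$ and at mutual distance at least $L$. Put
$M_i(\Delta)=N^{-1}Q_\Delta(Y\1_{K_i})$ and $\Sigma=\sum_i(M_i-EM_i)$. Then
\[
\lim_{\varrho\downarrow0}\limsup_{n\to\infty}
E\sup_{|\Delta|\le\varrho}|\Sigma(\Delta)|=0 .
\]
\end{lemma}

\begin{proof}
The $M_i$ are positive random measures without atoms. By \eqref{pars} and
\eqref{lin},
\begin{equation}\label{mass}
M_i(\Pi)\le cm,\qquad EM_i(\Delta)\le c|\Delta| .
\end{equation}
Let $v(\Delta)=\sum_i\var M_i(\Delta)$. For any finite family $\mathcal P$
of disjoint intervals,
\begin{equation}\label{qv}
\sum_{\Delta\in\mathcal P}v(\Delta)\le c,\qquad
\sum_{\Delta\in\mathcal P}\var\Sigma(\Delta)
\le c\,\chi_n\Big(\max_{\Delta\in\mathcal P}|\Delta|\Big).
\end{equation}
The first bound is Lemma~\ref{lem:var} for the maps
$T_{i,\Delta}y=(g^*\1_\Delta/2\pi)^{1/2}F_{y\1_{K_i}}$. The second is the
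same lemma for the maps $y\mapsto(T_{i,\Delta}y)_i$.

\emph{Step 1: partitions.} Put $u(x)=x+\sup\sum_\Delta v(\Delta)$, where the
supremum is over finite partitions of $[0,x]$ into intervals. Then
$u(\pi)\le c$, and $u(y)-u(x)\ge|\Delta|+v(\Delta)$ for $\Delta=(x,y]$. For
fixed $n$, $v(\Delta)^{1/2}$ is the norm of the increment over $\Delta$ of a
Lipschitz curve in a Hilbert space. Restricting a partition of $[0,y]$ to
$[0,x]$ therefore lowers its sum by at most $C_n(y-x)$, so $u$ is
continuous. Let $\mathcal P_j$ be the partition of $\Pi$ into $2^j$
intervals over which $u$ has equal increments. These partitions are nested,
and
\[
|\Delta|+v(\Delta)\le c2^{-j},\qquad\Delta\in\mathcal P_j .
\]

\emph{Step 2: lower deviations.} We show that, for all $j\ge1$,
\begin{equation}\label{lower}
E\max_{\Delta\in\mathcal P_j}(-\Sigma(\Delta))_+\le c2^{-j/4}.
\end{equation}
Let $b=c_12^{-j/2}$, with $c_1$ so large that $EM_i(\Delta)\le b/2$ on
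$\mathcal P_j$. Put $\zeta_i(\Delta)=\min(M_i(\Delta),b)$. Since
$M_i\ge\zeta_i$,
\[
-\Sigma(\Delta)\le\sum_iE(M_i(\Delta)-b)_+
+\Big|\sum_i(\zeta_i(\Delta)-E\zeta_i(\Delta))\Big| .
\]
The first sum is at most $v(\Delta)/(2b)$, because
$(z-b/2)_+\le z^2/(2b)$ for real $z$.

Let $\mathcal F_i=\sigma(I_t,1\le t\le\max K_i)$, with $\mathcal F_0$
trivial. By \eqref{mass}, the vector
$(\zeta_i(\Delta))_{\Delta\in\mathcal P_j}$ has Euclidean norm at most
$c(bm)^{1/2}$. The vector with entries
$(\zeta_i(\Delta)-E\zeta_i(\Delta))^2$ then has norm at most
$cb(bm)^{1/2}$. Apply Lemma~\ref{lem:DP} to both vectors, sum over $i$, and
use \eqref{Nxi} and $\var\zeta_i(\Delta)\le\var M_i(\Delta)$. We obtain
\begin{align*}
E\max_\Delta\sum_i\big|E(\zeta_i(\Delta)\mid\mathcal F_{i-1})
-E\zeta_i(\Delta)\big|&\le cb^{1/2},\\
E\max_\Delta\sum_i\var(\zeta_i(\Delta)\mid\mathcal F_{i-1})
&\le c2^{-j}+cb^{3/2}.
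\end{align*}
By Lemma~\ref{lem:mart}, the left-hand side of \eqref{lower} is at most
$c(2^{-j}/b+b^{1/2}+jb)\le c2^{-j/4}$.

\emph{Step 3: upper deviations.} Fix $j_0$ and put
\[
D=\sum_{j>j_0}\max_{\Delta\in\mathcal P_j}(-\Sigma(\Delta))_+ .
\]
Let $\Delta$ be a subinterval of some $\Delta_0\in\mathcal P_{j_0}$. Up to a
countable set, $\Delta$ is a disjoint union of cells of the $\mathcal P_j$,
$j>j_0$, with at most two cells for each $j$. Hence
$\Sigma(\Delta)\ge-2D$. The same holds for the two components of
$\Delta_0\setminus\Delta$, so $\Sigma(\Delta)\le\Sigma(\Delta_0)+4D$. Thus
$|\Sigma(\Delta)|\le|\Sigma(\Delta_0)|+4D$.

An interval of length at most $\varrho$ consists of at most two such
subintervals and a union of consecutive cells of $\mathcal P_{j_0}$ of total
length at most $\varrho$. There are at most $4^{j_0}$ such unions. By
\eqref{lower} and \eqref{qv},
\[
E\sup_{|\Delta|\le\varrho}|\Sigma(\Delta)|\le
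c\big(2^{-j_0/4}+\chi_n(c2^{-j_0})^{1/2}+2^{j_0}\chi_n(\varrho)^{1/2}\big).
\]
Now let $n\to\infty$, $\varrho\to0$ and $j_0\to\infty$, in this order, and
use \eqref{chi}.
\end{proof}

\subsection{Distant blocks}
Put $R(\Delta)=N^{-1}\sum_iQ_\Delta(Y_i,Y_i^-)$, where from now on $i$ runs
over the non-empty blocks. Let $\mathcal D_j$ be the partition of $\Pi$ into
$2^j$ intervals of equal length, and let $j_n$ be the largest integer with
$2^{j_n}\le\min(L,N^2)$.

\begin{lemma}\label{lem:far}
We have $\sup_\Delta|ER(\Delta)|\to0$. Moreover, for every $\vep>0$,
\[
\lim_{j_0\to\infty}\limsup_{n\to\infty}
P\Big(\sum_{j=j_0}^{j_n}\max_{\Delta\in\mathcal D_j}|R(\Delta)|>\vep\Big)=0 .
\]
\end{lemma}

\begin{proof}
Use the decomposition by scales from Section~\ref{sec:pvar}, now for pairs
of indices and with $H_j=2^jL$. The pairs occurring in $R$ are not
$0$-connected. At scale $j$ they form at most $cn/H_j$ products of two
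$j$-blocks at distance at least $H_j$. As $Y$ is centered,
Lemma~\ref{lem:DP} and \eqref{pars} bound the contribution of each product
to $N|ER(\Delta)|$ by $cH_j\xi_{H_j}$. By \eqref{dyad},
\[
|ER(\Delta)|\le\frac{cn}{N}\sum_j\xi_{H_j}
\le\frac{cn}{NL}\,\frac{\delta_n}m\le\frac{c\delta_n}m\to0 .
\]

\emph{Step 1: localization.} For $y\in\R^n$ and $t\in\Z$ let
\[
(\Psi_\Delta y)_t=Q_\Delta(e_t,y)
=\operatorname{Re}\int_\Delta g^*F_y\,e^{\ii t\la^*}d\la,\qquad
w_i(t)=\frac{\sin(t/L-i)}{t/L-i},
\]
with $w_i(iL)=1$. Then
\[
w_i\ge\tfrac12\text{ on }B_i,\qquad\sum_tw_i(t)^2\le cL,\qquad
\sum_iw_i(t)^2\le c(1+|t|/n)^{-2}.
\]
By \eqref{pars} and duality, the sum of $(\Psi_\Delta y)_t^2$ over any $n$
consecutive integers is at most $2\pi\int_\Delta|F_y|^2$. Consequently, with
norms in $\ell^2(\Z)$,
\begin{equation}\label{bessel}
\sum_{\Delta\in\mathcal D_j}\sum_i\|w_i\Psi_\Delta y\|^2\le c\|y\|^2 .
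\end{equation}
The Fourier transform of $w_i$ is supported in $[-1/L,1/L]$, and
$|\la^*-\la|\le2\pi/L$. So the Fourier transform of $w_i\Psi_\Delta y$ is
supported in the set $\Delta^+$ of points of the circle within distance
$8/L$ of $\Delta\cup(-\Delta)$.

Let $Y_i^\circ=Y_i/w_i$ on $B_i$ and $Y_i^\circ=0$ elsewhere. Let
$U_i(\Delta)$ be the orthogonal projection of $Y_i^\circ$ onto the sequences
whose Fourier transform is supported in $\Delta^+$, and let
$V_i(\Delta)=w_i\Psi_\Delta Y_i^-$. Then
\begin{equation}\label{UV}
Q_\Delta(Y_i,Y_i^-)=\langle Y_i^\circ,V_i(\Delta)\rangle
=\langle U_i(\Delta),V_i(\Delta)\rangle .
\end{equation}

\emph{Step 2: moments.} For $j\le j_n$, with $\Delta$ ranging over
$\mathcal D_j$,
\begin{align}
E\|U_i(\Delta)\|^2&\le c2^{-j}N,&
\sum_\Delta\var(\|U_i(\Delta)\|^2)&\le cN,\label{momU}\\
E\|V_i(\Delta)\|^2&\le c2^{-j}N,&
\sum_{i,\Delta}\var(\|V_i(\Delta)\|^2)&\le cN^2.\label{momV}
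\end{align}
Indeed, since $2^j\le L$, the sets $\Delta^+$ have measure at most $c2^{-j}$
and bounded overlap. So \eqref{momU} follows from \eqref{lin} and
Lemma~\ref{lem:var} with $\ell=L$. Next, duality gives
$\sum_{s=1}^nQ_\Delta(e_t,e_s)^2\le2\pi|\Delta|$ for every $t\in\Z$. By
\eqref{lin}, $E(\Psi_\Delta Y_i^-)_t^2\le c|\Delta|/m$, which proves the
first part of \eqref{momV}. For the second part apply Lemma~\ref{lem:var} to
the maps $y\mapsto w_i\Psi_\Delta(y\1_{[1,(i-2)L]})$. They satisfy
\eqref{Tcond} up to a constant factor, by \eqref{bessel} and
Lemma~\ref{lem:CK}.

\emph{Step 3: large values.} Let $b_j=2^{-j/50}$. For
$\Delta\in\mathcal D_j$ with $j_0\le j\le j_n$, call $V_i(\Delta)$
\emph{large} if $\|V_i(\Delta)\|>b_jN^{1/2}$, and call $U_i(\Delta)$
\emph{large} if $\|U_i(\Delta)\|>b_j^4N^{1/2}$. Take $j_0$ so big that the
means in \eqref{momU} and \eqref{momV} are at most $b_j^8N/2$. The squared
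norm of a large vector is then at most twice its deviation from the mean.
Hence
\begin{equation}\label{large}
\begin{split}
\sum_{i,\Delta}E\|V_i(\Delta)\|^4\1\{V_i(\Delta)\text{ large}\}&\le cN^2,\\
\sum_\Delta P(U_i(\Delta)\text{ large})&\le cb_j^{-16}/N .
\end{split}
\end{equation}
Let $\mathcal V_i$ be the event that some $V_i(\Delta)$ is large at some
level $j_0\le j\le j_n$, and define $\mathcal U_i$ likewise. By
\eqref{large}, $\sum_iP(\mathcal V_i)\le cb_{j_n}^{-4}$ and
$P(\mathcal U_i)\le cb_{j_n}^{-16}/N$. The event $\mathcal V_i$ depends on
times up to $(i-2)L$, and $\mathcal U_i$ on times in $B_i$. Since
$b_{j_n}^{-20}\le N^{4/5}$, \eqref{Nxi} gives
\[
P\Big(\bigcup_i(\mathcal U_i\cap\mathcal V_i)\Big)
\le cN^{-1/5}+2N\xi_L\to0 .
\]
Outside this single event, $U_i(\Delta)$ is not large whenever $V_i(\Delta)$
is. By \eqref{UV}, the terms with large $V_i(\Delta)$ then contribute to
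$\max_{\mathcal D_j}|R(\Delta)|$ at most
\[
b_j^4N^{-1/2}\sum_{i,\Delta}\|V_i(\Delta)\|\1\{V_i(\Delta)\text{ large}\}.
\]
By \eqref{large}, this variable has mean at most $cb_j$.

\emph{Step 4: the remaining terms.} Fix $j$, write $b=b_j$, and let
$V_i'(\Delta)=V_i(\Delta)\1\{V_i(\Delta)\text{ not large}\}$. We show that
\begin{equation}\label{small}
E\max_{\Delta\in\mathcal D_j}\Big|N^{-1}\sum_i
\langle Y_i^\circ,V_i'(\Delta)\rangle\Big|\le c\,j\,b .
\end{equation}
Since $\sum_jjb_j<\infty$, this and Step 3 prove the lemma.

We have $E\|Y_i^\circ\|^2\le c_2N$ for some constant $c_2$, and
$\var(\|Y_i^\circ\|^2)\le cN$ by Lemma~\ref{lem:var}. Write
$Y_i^\circ=Y_i'+Y_i''$, where
$Y_i''=Y_i^\circ\1\{\|Y_i^\circ\|^2>2c_2N\}$. As in Step 3,
$E\|Y_i''\|^4\le cN$. Therefore
\[
\|EY_i'\|=\|EY_i''\|\le E\|Y_i''\|\le cN^{-1/2}.
\]
In particular, the $Y_i''$ contribute at most $cb$ to \eqref{small}.

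Put $\zeta_i(\Delta)=N^{-1}\langle Y_i',V_i'(\Delta)\rangle$, so that
$|\zeta_i(\Delta)|\le cb$. Let $E_i$ denote conditional expectation given
$(I_t)_{1\le t\le(i-2)L}$. These variables determine $V_i'(\Delta)$. By
Lemma~\ref{lem:DP} and \eqref{Nxi},
\[
E\max_\Delta\sum_i|E_i\zeta_i(\Delta)|
\le\frac b{N^{1/2}}\sum_i\big(\|EY_i'\|+E\|E_iY_i'-EY_i'\|\big)\le cb .
\]
The same lemma shows that the tensor
$\Theta_i=E_i(Y_i'\otimes Y_i')-E(Y_i'\otimes Y_i')$ satisfies
$E\|\Theta_i\|\le cN\xi_L$. For non-random $z$, \eqref{lin} gives
$E\langle Y_i',z\rangle^2\le E\langle Y_i^\circ,z\rangle^2\le c\|z\|^2$.
Hence
\[
\sum_iE_i\zeta_i(\Delta)^2\le\frac c{N^2}\sum_i\|V_i(\Delta)\|^2
+\frac{b^2}N\sum_i\|\Theta_i\| .
\]
The last term does not depend on $\Delta$ and has mean at most $cb^2$. By
\eqref{momV} and the Cauchy--Schwarz inequality,
\begin{align*}
E\max_\Delta\sum_i\|V_i(\Delta)\|^2
&\le c2^{-j}N^2
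+\Big(2N\sum_{i,\Delta}\var(\|V_i(\Delta)\|^2)\Big)^{1/2}\\
&\le cN^2(2^{-j}+N^{-1/2})\le cN^2b^2,
\end{align*}
where we used $2^j\le N^2$. Thus
$E\max_\Delta\sum_iE_i\zeta_i(\Delta)^2\le cb^2$. Now \eqref{small} follows
from Lemma~\ref{lem:mart}, applied separately to even and odd $i$.
\end{proof}

\subsection{Tightness}
Consider the grid of endpoints of $\mathcal D_{j_n}$. An interval between
grid points of length at most $\pi2^{-j_0}$ is a disjoint union of cells of
the $\mathcal D_j$, $j_0\le j\le j_n$, with at most two cells for each $j$.
So \eqref{dec} and Lemmas~\ref{lem:near} and~\ref{lem:far} give
\begin{equation}\label{equi}
\lim_{\varrho\downarrow0}\limsup_{n\to\infty}
P\Big(\sup_{|x-y|\le\varrho}|G_n(x)-G_n(y)|>\vep\Big)=0,\qquad\vep>0,
\end{equation}
with $x,y$ restricted to the grid. Now $Q_\Delta(Y)\ge0$, and
$EQ_\Delta(Y)\le cN^2|\Delta|$ by \eqref{lin}. If $x^-\le x\le x^+$ are
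neighboring grid points, it follows that
\[
G_n(x^-)-cN2^{-j_n}\le G_n(x)\le G_n(x^+)+cN2^{-j_n}.
\]
Since $N2^{-j_n}\le2\max(1/m,1/N)\to0$, \eqref{equi} holds for
$x,y\in\Pi$ without restriction. As $G_n(0)=0$, the sequence $(G_n)$ is
tight. This proves \eqref{goal} and the theorem.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:psharp}
Both examples are moving maxima with random patterns. Let the \emph{shocks}
$(\Lambda_s,C_s)$, $s\in\Z$, be iid copies of $(\Lambda,C)$. Here
$P(\Lambda>x)=1/x$ for $x\ge1$, and $C$ is a finite set of integers with
$\min C=0$ such that $D=\max C$ has finite mean. Put
\[
X_t=\max\{\Lambda_s:\ t\in s+C_s\}.
\]
Outside an event of probability at most $\sum_{u\ge h}P(D\ge u)$, the
sequence $(X_t)_{t\ge h}$ agrees with the one built from the shocks with
$s\ge1$. The latter is independent of $(X_t)_{t\le0}$. Hence
\begin{equation}\label{exmix}
\xi_h\le2\sum_{u\ge h}P(D\ge u).
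\end{equation}
In both examples, as $x\to\infty$, the law of $C$ given $\Lambda>x$ will
converge to that of a finite random set $C^\infty$, and
$E(|C|\mid\Lambda>x)\to E|C^\infty|<\infty$.

This implies regular variation with index $1$. Indeed, the probability that
two shocks above $\epsilon x$ meet $\{1,\dots,h\}$ is $O(x^{-2})$, and the
shocks below $\epsilon x$ change each $X_t/x$ by at most $\epsilon$. So, for
bounded Lipschitz $f$ vanishing near the origin,
\[
xEf\big(x^{-1}(X_1,\dots,X_h)\big)\to\int_0^\infty
E\sum_{s\in\Z}f\big(z(\1_{s+C^\infty}(t))_{1\le t\le h}\big)\frac{dz}{z^2}.
\]
We take $a_m=mE|C^\infty|$. Distinguishing between one and two shocks, we
also have, uniformly in $h\ge1$,
\begin{equation}\label{exac}
P(X_0>x,X_h>x)\le\frac c{x^2}
+E\big(\#\{s\in C:s+h\in C\}\,\1\{\Lambda>x\}\big).
\end{equation}
Below, $Q_g$ is as in Section~\ref{sec:pmain}, with $\la^*=\la$.

\medskip\noindent\textbf{Part 1.}
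For finite $K\subset\Z$ put $q(K)=Q_g(\1_K)$, which is invariant under
shifts of $K$. We first show that $q(K)/|K|$ is unbounded. Suppose
$q(K)\le c|K|$ for all $K$. By convexity, the seminorm $Q_g^{1/2}$ is then at
most $(c\ell)^{1/2}$ on $[0,1]^\ell$. Hence it is at most $4(c\ell)^{1/2}$ on
complex vectors of length $\ell$ with entries of modulus $1$. Taking the
entries $e^{\ii t\omega}$, we find that the Fej\'er means of the function
equal to $g$ on $\Pi$ and to $0$ on $(-\pi,0)$ are uniformly bounded. Then
$g$ is essentially bounded, a contradiction.

Choose $K_l$ with $\min K_l=0$ and $q(K_l)\ge2^l|K_l|$, $l\ge1$. Let
$C^\infty=K_\tau$, where $\tau$ is independent of $\Lambda$ and $P(\tau=l)$
is proportional to $2^{-l}|K_l|^{-2}$. Then
\[
E|C^\infty|^2<\infty,\qquad Eq(C^\infty)^2=\infty .
\]
Put $C=C^\infty$ if $\Lambda>\exp(\max C^\infty)$, and $C=\{0\}$ otherwise.
Then $P(D\ge u)\le e^{-u}$, so $\xi_h=O(e^{-h})$ by \eqref{exmix}. By
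\eqref{exac}, the sum in \eqref{M2} is at most
\[
cr/m+cE\#\{(s,t)\in C^\infty\times C^\infty:t-s\ge k\}.
\]
Hence $(X_t)$ is admissible.

For the moment fix an integer $k$ and take $m=\lfloor n/k\rfloor$. The
number of shocks above $a_m$ with $1\le s\le n$ converges in law to a
Poisson variable with mean $k/E|C^\infty|$. Their patterns converge to
independent copies of $C^\infty$. Their distances from one another and from
$n$ tend to infinity in probability. With probability tending to one, no
shock above $a_m$ with $s\le0$ reaches a positive time, because $ED<\infty$.
By the Riemann--Lebesgue lemma, the cross terms of $Q_g$ between different
shocks vanish in the limit. Centering of the indicators has no effect, since
\[
Q_g(p_0\1_{[1,n]})\le ck^2\int_\Pi g(\la)
\Big|\frac1n\sum_{t=1}^ne^{-\ii t\la}\Big|^2d\la\to0
\]
by dominated convergence. Therefore $Q_g(Y)\std\Xi_k$, where $\Xi_k$ is
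compound Poisson with intensity $k/E|C^\infty|$ and jumps distributed as
$q(C^\infty)$.

In $\Xi_k$, the sum of the jumps of size at most $T$ is independent of the
other jumps. After centering and division by $k^{1/2}$, it is asymptotically
normal as $k\to\infty$, with a variance which tends to infinity with $T$.
Hence
\[
\sup_{b\in\R}P(|\Xi_k-b|\le xk^{1/2})\to0\qquad\text{for every }x>0 .
\]
Finally, let $k_n\to\infty$ so slowly that $k_n=o(n)$ and that, for
$m_n=\lfloor n/k_n\rfloor$, the L\'evy distance between $Q_g(Y)$ and
$\Xi_{k_n}$ tends to zero. Since $NJ_{n,A}(\pi)=Q_g(Y)/N$ and $N^2\sim k_n$,
Part~1 follows.

\medskip\noindent\textbf{Part 2.}
Given $\Lambda$, let $C=\{0,1,\dots,\lfloor\Lambda\rfloor\}$ with
probability $\Lambda^{-2}$, and $C=\{0\}$ otherwise. Then
$P(D\ge u)=u^{-3}/3$ for integers $u\ge1$, so $\xi_h=O(h^{-2})$. Also
$C^\infty=\{0\}$ and $ED\1\{\Lambda>x\}=O(x^{-2})$. The right-hand side of
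\eqref{exac} is therefore $O(x^{-2})$ uniformly in $h$. Thus $(X_t)$ is
admissible and $\gamma_A(h)=0$ for $h\ge1$.

Let $g\equiv1$ and $a_m=m=\lfloor n^{1/3}\rfloor$, so that $N\sim m$. Then
\[
N\big(J_{n,A}(\pi)-EJ_{n,A}(\pi)\big)
=\pi(1-2p_0)N^{-1}\sum_{t=1}^n\wt I_t .
\]
Let $\nu_t$ be the number of shocks above $m$ which cover $t$, so that
$I_t=\min(\nu_t,1)$. The shock $s=t$ contributes $1/m$ to $E\nu_t$, and all
others together contribute $O(m^{-2})$. By independence,
$E(\nu_t-I_t)\le E\nu_t(\nu_t-1)=O(m^{-3})$. Put
$\upsilon_s=|C_s|\1\{\Lambda_s>m\}$. The sums $\sum_{t=1}^n\nu_t$ and
$\sum_{s=1}^n\upsilon_s$ differ only by boundary terms, of total mean at
most $2ED^2\1\{\Lambda>m\}=O(1/m)$. Consequently
\[
\sum_{t=1}^nI_t=\sum_{s=1}^n\upsilon_s+O_P(1).
\]
The variables $\upsilon_s/N$ form an infinitesimal array with iid rows. If
its centered row sums had a Gaussian limit, degenerate or not, the normal
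convergence criterion (Petrov \cite[Chapter~4]{Pe}) would give
$nP(\upsilon_1>\epsilon N)\to0$ for all $\epsilon>0$. But
$nP(\upsilon_1>m)=nm^{-3}/3\to1/3$.\qed

\begin{thebibliography}{99}
\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures},
2nd ed., Wiley, New York, 1999.
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to
filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.
\bibitem{Da} R. Dahlhaus, Empirical spectral processes and their
applications to time series analysis, \emph{Stochastic Process. Appl.} 30
(1988), 69--83.
\bibitem{DMZZ} E. Damek, T. Mikosch, Y. Zhao and J. Zienkiewicz, Whittle
estimation based on the extremal spectral density of a heavy-tailed random
field, \emph{Stochastic Process. Appl.} 155 (2023); arXiv:2211.03260.
\bibitem{DM} R. A. Davis and T. Mikosch, The extremogram: a correlogram for
extreme events, \emph{Bernoulli} 15 (2009), 977--1009.
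\bibitem{DKMW} J. Dedecker, M. Kroll, F. Merlev\`ede and M. Wendler, The
empirical process of strongly mixing data, arXiv:2612.26461 (2026).
\bibitem{DP} H. Dehling and W. Philipp, Almost sure invariance principles
for weakly dependent vector-valued random variables, \emph{Ann. Probab.} 10
(1982), 689--701.
\bibitem{DMR} P. Doukhan, P. Massart and E. Rio, Invariance principles for
absolutely regular empirical processes, \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 31 (1995), 393--427.
\bibitem{DR} H. Drees and H. Rootz\'en, Limit theorems for empirical
processes of cluster functionals, \emph{Ann. Statist.} 38 (2010),
2145--2186.
\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales,
\emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{GR} U. Grenander and M. Rosenblatt, \emph{Statistical Analysis of
Stationary Time Series}, 2nd ed., Chelsea, New York, 1984.
\bibitem{KM} C. Kl\"uppelberg and T. Mikosch, The integrated periodogram for
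stable processes, \emph{Ann. Statist.} 24 (1996), 1855--1879.
\bibitem{KS} R. Kulik and P. Soulier, \emph{Heavy-Tailed Time Series},
Springer, New York, 2020.
\bibitem{MZ14} T. Mikosch and Y. Zhao, A Fourier analysis of extreme events,
\emph{Bernoulli} 20 (2014), 803--845.
\bibitem{MZ} T. Mikosch and Y. Zhao, The integrated periodogram of a
dependent extremal event sequence, \emph{Stochastic Process. Appl.} 125
(2015); arXiv:1503.04022.
\bibitem{NCWZ} Y. Niu, Z. Chen, C. D. Wang and Y. Zhao, Goodness-of-fit
tests for heavy-tailed random fields, arXiv:2512.06412 (2025).
\bibitem{Os} M. Ossiander, A central limit theorem under metric entropy with
$L_2$ bracketing, \emph{Ann. Probab.} 15 (1987), 897--919.
\bibitem{Pe} V. V. Petrov, \emph{Limit Theorems of Probability Theory},
Oxford University Press, Oxford, 1995.
\end{thebibliography}
\end{document}
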